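\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\ddot{H}_n(\kappa)}
\newcommand{\W}{\dot{W}_n}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Irreducible submodules of Verma modules by leading terms]{Irreducible submodules of Verma modules for the degenerate double affine Hecke algebra of type $A$: a proof by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Balagovi\'c's classification of the semisimple irreducible modules for the degenerate double affine Hecke algebra of type $A$ which embed into Verma modules. The same argument shows that an arbitrary irreducible module in category $\mathcal{O}$ embeds into a Verma module exactly when its weights are Zariski dense.
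\end{abstract}

\maketitle

\section{Introduction}

The degenerate double affine Hecke algebra $\HH$, for integers $n\ge 2$ and $\kappa\ge 1$, is generated by the extended affine Weyl group $\W$ and a polynomial algebra $\CC[u_1,\ldots,u_n]$. A module induced from a character of this polynomial algebra is called a \emph{Verma module}. Each irreducible module in category $\mathcal{O}$ contains a joint eigenvector of the $u_i$, so it is a quotient of a Verma module. Such an irreducible module is called \emph{semisimple} if it has a basis of joint eigenvectors. By work of Cherednik, Suzuki and Vazirani (see \cite{SV,S}), the semisimple irreducible modules are the modules $L_D$ attached to \emph{periodic skew diagrams} $D$.

It is natural to ask which irreducible modules are also submodules of Verma modules. For affine Hecke algebras of type $A$ all of them are, and Guizzi, Nazarov and Papi \cite{GNP} construct embeddings by fusion of intertwining operators. In the double affine case there are exceptions, and Balagovi\'c determined the semisimple ones. The purpose of this paper is to give a simpler proof of that result.

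\begin{theorem}[{\cite[Theorem 1.1]{B}}]\label{main}
Let $D$ be a periodic skew diagram and $L_D$ the corresponding semisimple irreducible $\HH$ module. There is an embedding of $L_D$ into some Verma module if and only if either $\kappa=1$, or $\kappa\ge 2$ and every column of $D$ is finite.
\end{theorem}

We deduce it from the following criterion, in which semisimplicity plays no role. A \emph{weight} means a joint eigenvalue of $u_1,\ldots,u_n$, and $A=\CC[x_1^{\pm1},\ldots,x_n^{\pm1}]$ is the group algebra of the translation lattice in $\W$.

\begin{theorem}\label{criterion}
For an irreducible $\HH$ module $L$ with at least one weight, the following are equivalent:
\begin{itemize}
\item[(i)] $L$ embeds into a Verma module;
\item[(ii)] the weights of $L$ are Zariski dense in $\CC^n$;
\item[(iii)] $A$ acts faithfully on $L$;
\item[(iv)] there is a nonzero $\W$-equivariant linear map $L\to\CC[\W]$.
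\end{itemize}
\end{theorem}

The central step is (iv)$\Rightarrow$(i). As a $\W$ module, every Verma module $M_\tau$ is $\CC[\W]$. Fix a vector $v\in L$ of weight $\chi$, and among the nonzero equivariant maps $F:L\to\CC[\W]$ choose one for which the leading term $y\in\W$ of $F(v)$ is smallest. We show that $F$ is then automatically an $\HH$ homomorphism to $M_{y^{-1}\chi}$, because any failure to commute with the $u_i$ would produce an equivariant map with a smaller leading term. The other three implications take a paragraph each, and for $L=L_D$ condition (ii) can be read off from the standard tableaux on $D$.

Let us compare this with earlier work. The proof in \cite{B} has three parts. For $\kappa\ge2$ and a diagram with an infinite column, it computes an explicit $A$-torsion relation in $L_D$. For a diagram with finite columns, it builds a map of Verma modules by fusion, which requires a convex order on a set of affine roots and the removal of poles, and then shows by a long cancellation argument that this map factors through $L_D$. The case $\kappa=1$ has its own construction. We need none of these steps, and the only facts about $L_D$ that we use are its irreducibility and its set of weights. The fusion procedure does give something beyond Theorem \ref{main}, namely closed formulas for $\tau$ and for the embedding. Here they are specified only by the minimality property above.

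The observation that $A$-torsion obstructs an embedding is in \cite{B}. The principle that size is the only obstruction is also not new. For rational Cherednik algebras, Ginzburg, Guay, Opdam and Rouquier \cite[Section 5]{GGOR} show that the irreducible submodules of standard modules are the irreducible modules of full support, using duality and highest weight theory. For degenerate double affine Hecke algebras, Theorem \ref{criterion} is close to Liu's characterisation \cite{Liu} of the kernel of the Knizhnik--Zamolodchikov functor, obtained through the theory of quiver double Hecke algebras. We use no results from these papers; our contribution is the direct argument. Theorem \ref{criterion} also covers the non-semisimple modules, for which an analogue of Theorem \ref{main} is conjectured in \cite{B}, although for those we do not translate condition (ii) into the language of diagrams.

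Section \ref{prelim} fixes notation and recalls standard facts. Section \ref{no} proves the ``only if'' half of Theorem \ref{main}. Section \ref{yes} proves the ``if'' half, for all $\kappa$ at once, and completes the proof of Theorem \ref{criterion}.

\section{Preliminaries}\label{prelim}

\subsection{The extended affine Weyl group and leading terms}

We realise $\W$ as the group of bijections $w:\ZZ\to\ZZ$ with $w(j+n)=w(j)+n$ for all $j$. It is generated by
$$S=\{s_0,\ldots,s_{n-1},\pi,\pi^{-1}\},$$
where $\pi(j)=j+1$, and $s_i=s_{i+n}$ exchanges $i+kn$ with $i+1+kn$ for all $k\in\ZZ$. The elements $s_1,\ldots,s_{n-1}$ generate the symmetric group $W_n$. For $\nu\in\ZZ^n$, the translation $x^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}\in\W$ is given by $x^\nu(i)=i+n\nu_i$ for $1\le i\le n$. We have $\W=W_n\ltimes\ZZ^n$, so
$$\CC[\W]=\bigoplus_{\sigma\in W_n}\sigma A,\qquad \sigma A=A\sigma.$$

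Let $|w|$ be the least number of factors in an expression of $w$ as a product of elements of $S$. Since $\pi^{\pm1}$ are counted, only finitely many $w$ have a given value of $|w|$. Fix a total order $\prec$ on $\W$ such that $|w'|<|w|$ implies $w'\prec w$. Every element has finitely many predecessors, so this is a well-ordering.

For $h\in\CC[\W]$, write $[w]h$ for the coefficient of $w$ in $h$. If $h\ne0$, its \emph{leading term} is the largest $w$ with $[w]h\neq 0$.

\subsection{The degenerate double affine Hecke algebra}

Write $\CC[u]=\CC[u_1,\ldots,u_n]$, and define $u_j$ for all $j\in\ZZ$ by $u_{j+n}=u_j-\kappa$.

\begin{definition}
The algebra $\HH$ is the vector space $\CC[\W]\otimes\CC[u]$, with both factors as subalgebras and with the following relations for $i,j\in\ZZ$:
$$s_iu_i=u_{i+1}s_i-1,\qquad s_iu_j=u_js_i\quad(j\not\equiv i,i+1 \bmod n),\qquad \pi u_j=u_{j+1}\pi.$$
\end{definition}

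Conjugating the first relation by $s_i$ gives $u_is_i=s_iu_{i+1}-1$. Thus $u_jt-tu_{t^{-1}(j)}$ is a scalar for all $t\in S$ and $j\in\ZZ$. By induction on $|w|$,
\begin{equation}\label{commute}
u_jw-wu_{w^{-1}(j)}\in\Span\{w'\in\W : |w'|<|w|\}\qquad (w\in\W,\ j\in\ZZ).
\end{equation}

\subsection{Weights and Verma modules}\label{weights}

For $\xi\in\CC^n$, define $\xi_j$ for all $j\in\ZZ$ by $\xi_{j+n}=\xi_j-\kappa$, and let $\W$ act on $\CC^n$ by $(w\xi)_j=\xi_{w^{-1}(j)}$. Then $W_n$ permutes the coordinates and
$$x^\nu\xi=\xi+\kappa\nu.$$
As $\kappa\ne0$, distinct elements of $\W$ act by distinct affine transformations.

A \emph{weight vector} of weight $\xi$ in a $\CC[u]$ module $M$ is a nonzero $v\in M$ with $u_jv=\xi_jv$ for all $j$. We denote the set of weights of $M$ by $\wt(M)$, and the one dimensional module of weight $\xi$ by $\CC_\xi=\CC\One_\xi$. If $M$ is finite dimensional, its decomposition into generalised eigenspaces shows that $\xi\in\wt(M)$ if and only if $\CC_\xi$ is a composition factor of $M$.

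Let $v$ be a vector of weight $\xi$ in an $\HH$ module. By \eqref{commute}, the $u_j$ act triangularly on the vectors $wv$:
\begin{equation}\label{triangular}
\bigl(u_j-(w\xi)_j\bigr)\,wv\in\Span\{w'v : w'\prec w\}\qquad (w\in\W,\ j\in\ZZ).
\end{equation}

\begin{definition}
The Verma module attached to $\tau\in\CC^n$ is $M_\tau=\HH\otimes_{\CC[u]}\CC_\tau$.
\end{definition}

The map $h\mapsto h\One_\tau$ is an isomorphism of $\W$ modules $\CC[\W]\to M_\tau$. We always identify the two, so that elements of $M_\tau$ have coefficients and leading terms.

\subsection{Intertwining operators}\label{intertwiners}

We need only the simplest property of the standard intertwiners (cf.\ \cite{Ro}). Let $v$ be a vector of weight $\xi$ in an $\HH$ module. Then $\pi^{\pm1}v$ is a weight vector of weight $\pi^{\pm1}\xi$. If $d=\xi_i-\xi_{i+1}\notin\{0,1,-1\}$, then $v'=(s_i+d^{-1})v$ is a weight vector of weight $s_i\xi$. Indeed, $v'\neq0$ because $(s_i-d^{-1})v'=(1-d^{-2})v$, and the relations give
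\begin{align*}
u_iv'&=\xi_{i+1}s_iv+(\xi_id^{-1}-1)v=\xi_{i+1}v',\\
u_{i+1}v'&=\xi_is_iv+(\xi_{i+1}d^{-1}+1)v=\xi_iv',
\end{align*}
and $u_jv'=\xi_jv'$ for $j\not\equiv i,i+1\pmod n$.

\subsection{Periodic skew diagrams and semisimple irreducible modules}

\begin{definition}
Let $m\ge1$ and $l\ge0$ be integers with $m+l=\kappa$. A periodic skew diagram of degree $n$ and period $(m,-l)$ is a set
$$D=\{(a,b)\in\ZZ^2 : \mu_a\le b\le\lambda_a\},$$
where $(\mu_a)_{a\in\ZZ}$ and $(\lambda_a)_{a\in\ZZ}$ are weakly decreasing sequences of integers with $\mu_a\le\lambda_a$, such that $D+(m,-l)=D$ and exactly $n$ elements of $D$ have $1\le a\le m$.
\end{definition}

We call $(a,b)$ the box in row $a$ and column $b$. A \emph{tableau} on $D$ is a bijection $T:D\to\ZZ$ with $T(a+m,b-l)=T(a,b)+n$. It is \emph{standard} if $T(a,b)<T(a,b+1)$ and $T(a,b)<T(a+1,b)$ whenever the boxes concerned lie in $D$. One standard tableau is the row reading tableau $T_0$, which numbers the boxes consecutively row after row, with $T_0(1,\mu_1)=1$.

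The \emph{content} of $T$ is the function $C_T$ on $\ZZ$ defined by $C_T(T(a,b))=b-a$. It satisfies $C_T(j+n)=C_T(j)-\kappa$, so we regard it as a point of $\CC^n$. The group $\W$ acts on tableaux by $wT=w\circ T$, and $C_{wT}=wC_T$. We put $\chi_D=C_{T_0}$.

The following description of $L_D$ is the only result that we quote.

\begin{theorem}[{\cite[Section 4.3]{SV}, \cite[Section 3]{S}}]\label{SV}
The module $L_D$ is irreducible, and it has a basis $\{v_T\}$ indexed by the standard tableaux on $D$, in which $v_T$ has weight $C_T$. In particular,
$$\wt(L_D)=\{C_T : T \textrm{ a standard tableau on } D\}.$$
\end{theorem}

The paper \cite{SV} is written for the non-degenerate algebra, and \cite{S} treats the degenerate one. Our conventions agree with those of \cite[Section 2]{B}, which starts from the same description.

\subsection{The two cases of the main result}

If $l>0$, each of the $n$ orbits of $\ZZ\cdot(m,-l)$ on $D$ meets a given column at most once, so all columns are finite. If $l=0$, the sequences $\mu_a$ and $\lambda_a$ are periodic and monotone, hence constant, so $D=\ZZ\times\{\mu_1,\ldots,\lambda_1\}$ has infinite columns. Also, $\kappa=1$ if and only if $(m,l)=(1,0)$.

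The condition in Theorem \ref{main} therefore holds when $l>0$ or $(m,l)=(1,0)$, and it fails when $l=0$ and $m\ge2$. So Theorem \ref{main} is the combination of Propositions \ref{propno} and \ref{propyes} below.

\section{Irreducible modules which embed into no Verma module}\label{no}

\begin{proposition}\label{propno}
If $l=0$ and $m\ge2$, then $L_D$ does not embed into $M_\tau$ for any $\tau\in\CC^n$.
\end{proposition}

The reason is that $L_D$ has too few weights.

\begin{lemma}\label{subdense}
If $N$ is a nonzero submodule of $M_\tau$, then $\wt(N)$ is Zariski dense in $\CC^n$.
\end{lemma}

\begin{proof}
Suppose that $y$ is the leading term of an element of $N$. By \eqref{triangular}, $N\cap\Span\{w : w\preceq y\}$ is a finite dimensional $\CC[u]$ module, and taking the coefficient of $y$ is a homomorphism from it onto $\CC_{y\tau}$. Hence $y\tau\in\wt(N)$.

Now fix a nonzero $e\in N$, and let $Y$ be the finite set of $w$ with $[w]e\ne0$. For each $\nu\in\ZZ^n$, the leading term of $x^\nu e\in N$ is $x^\nu y$ for some $y\in Y$, and then $y\tau+\kappa\nu\in\wt(N)$. So if a polynomial $p$ vanishes on $\wt(N)$, then $\prod_{y\in Y}p(y\tau+\kappa z)$ vanishes for all $z\in\ZZ^n$. This product is then the zero polynomial in $z$, which forces $p=0$.
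\end{proof}

\begin{proof}[Proof of Proposition \ref{propno}]
Choose $b$ with $\ZZ\times\{b\}\subseteq D$. Let $T$ be a standard tableau, and put $i=T(1,b)$ and $j=T(2,b)$. Since $m\ge2$,
$$i<j<T(m+1,b)=i+n,\qquad C_T(i)-C_T(j)=1.$$
The last difference is unchanged if $i$ and $j$ are shifted by the same multiple of $n$. By Theorem \ref{SV}, every weight $\xi$ of $L_D$ thus satisfies one of the finitely many equations
$$\xi_i-\xi_j=1,\qquad 1\le i\le n,\quad i<j<i+n.$$
Each of them defines a hyperplane in $\CC^n$, because $i\not\equiv j\pmod n$. So $\wt(L_D)$ is not Zariski dense, and Lemma \ref{subdense} applies.
\end{proof}

\section{Irreducible modules which embed into a Verma module}\label{yes}

\begin{proposition}\label{propyes}
If $l>0$ or $(m,l)=(1,0)$, then $L_D$ embeds into $M_\tau$ for some $\tau\in\W\chi_D$.
\end{proposition}

We first check that the weights of $L_D$ are dense. From this we obtain a $\W$-equivariant map $L_D\to\CC[\W]$, and then we show that a minimal such map is a homomorphism. The diagram enters only in the first step.

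\subsection{Density of the weights}

\begin{lemma}\label{Ddense}
If $l>0$ or $(m,l)=(1,0)$, then $\wt(L_D)$ is Zariski dense in $\CC^n$.
\end{lemma}

\begin{proof}
The function $(a,b)\mapsto la+mb$ is invariant under the period. For $1\le i\le n$, let $\rho_i$ be its common value on the boxes whose entry in $T_0$ is congruent to $i$ modulo $n$. Put
$$\Lambda=\{\nu\in\ZZ^n : \nu_i\le\nu_j \textrm{ whenever } \rho_i<\rho_j\}.$$
We claim that $x^\nu T_0$ is standard for every $\nu\in\Lambda$. Take boxes $c,c'\in D$ with $c'-c=(0,1)$ or $(1,0)$, and let $i,j\in\{1,\ldots,n\}$ be congruent to $T_0(c),T_0(c')$ respectively. Then $\rho_j-\rho_i$ equals $m$ or $l$. If it is positive, then $\nu_i\le\nu_j$. Otherwise $(m,l)=(1,0)$ and $c'-c$ is the period, so $i=j$. In both cases
$$(x^\nu T_0)(c')-(x^\nu T_0)(c)=T_0(c')-T_0(c)+n(\nu_j-\nu_i)>0,$$
as claimed. By Theorem \ref{SV}, $\chi_D+\kappa\Lambda\subseteq\wt(L_D)$.

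Every element of $\ZZ^n$ can be moved into $\Lambda$ by permuting its coordinates. So if a polynomial $p$ vanishes on $\wt(L_D)$, then $\prod_{\sigma\in W_n}p(\chi_D+\kappa\,\sigma z)$ vanishes for all $z\in\ZZ^n$, and hence $p=0$.
\end{proof}

\subsection{Construction of an equivariant map}

\begin{lemma}\label{faithful}
If $M$ is an $\HH$ module and $\wt(M)$ is Zariski dense, then $\CC[\W]$ acts faithfully on $M$. In particular, so does $A$.
\end{lemma}

\begin{proof}
Let $h\in\CC[\W]$ be nonzero, with leading term $y$. By density, we can choose a weight vector $v\in M$ whose weight $\xi$ satisfies, for all $w\prec y$ and $0\le i<n$,
$$w\xi\neq y\xi\qquad\textrm{and}\qquad (w\xi)_i-(w\xi)_{i+1}\notin\{0,1,-1\},$$
since these conditions exclude only finitely many proper affine subspaces. Let $V=\Span\{wv : w\prec y\}$. By \eqref{triangular}, this is a finite dimensional $\CC[u]$ module whose weights are among the $w\xi$ with $w\prec y$. So $y\xi\notin\wt(V)$.

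Write $y=t_r\cdots t_1$ with $t_k\in S$ and $r=|y|$. As $t_k\cdots t_1\prec y$ for $0\le k<r$, we can apply Section \ref{intertwiners} $r$ times. This gives scalars $c_k$ such that
$$v'=(t_r+c_r)\cdots(t_1+c_1)v$$
is a weight vector of weight $y\xi$, and in particular $v'\notin V$. Expanding the product shows that $v'-yv\in V$, so $yv\notin V$. Since $hv\equiv([y]h)\,yv$ modulo $V$, we conclude that $hv\ne0$.
\end{proof}

\begin{lemma}\label{equivariant}
Let $M$ be an $\HH$ module generated by a weight vector $v$. If $A$ acts faithfully on $M$, then there is a nonzero $\W$-equivariant linear map $M\to\CC[\W]$.
\end{lemma}

\begin{proof}
We have $M=\CC[\W]v=\sum_{\sigma\in W_n}A\sigma v$. Let $K$ be the field of fractions of $A$. If $K\otimes_AM$ were zero, each $\sigma v$ would be killed by a nonzero element of $A$, and the product of these elements would kill $M$. So there is a nonzero $K$-linear functional on $K\otimes_AM$. Clearing the denominators of its values on the finitely many generators $\sigma v$, we get a nonzero $A$-linear map $f:M\to A$. Define
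$$F(e)=\sum_{\sigma\in W_n}\sigma f(\sigma^{-1}e),\qquad e\in M.$$
This map is $W_n$-equivariant by construction. Each summand is $A$-linear, because $\sigma$ normalises $A$. Finally, $F\ne0$, because the component of $F$ in the summand $A$ of $\bigoplus_\sigma\sigma A$ is $f$.
\end{proof}

\subsection{A minimal equivariant map is a homomorphism}

If $M$ is generated by a weight vector $v$, then $M=\CC[\W]v$, so every nonzero $\W$-equivariant map $F:M\to\CC[\W]$ has $F(v)\ne0$. The next lemma is the key step.

\begin{lemma}\label{minimal}
Let $M$ be an $\HH$ module generated by a vector $v$ of weight $\chi$. Let $F:M\to\CC[\W]$ be a nonzero $\W$-equivariant linear map, chosen among all such maps so that the leading term $y$ of $F(v)$ is smallest. Put $\tau=y^{-1}\chi$. Then $F:M\to M_\tau$ is a homomorphism of $\HH$ modules.
\end{lemma}

\begin{proof}
We must show that the linear maps
$$F_j=u_jF-Fu_j:M\to M_\tau,\qquad j\in\ZZ,$$
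are all zero. They have three properties.
\begin{enumerate}
\item $F_{j+n}=F_j$. This holds because $u_{j+n}-u_j$ is a scalar.
\item $F_{g(j)}\,g=gF_j$ for all $g\in\W$. Indeed, $u_{g(j)}g-gu_j$ lies in $\CC[\W]$ by \eqref{commute}, so it commutes with $F$.
\item $F_j(v)\in\Span\{w : w\prec y\}$. Indeed, $F_j(v)=(u_j-\chi_j)F(v)$ and $\chi_j=(y\tau)_j$, so this follows from \eqref{triangular} applied to $\One_\tau$.
\end{enumerate}

We now reassemble the coefficients of the $F_j$ into equivariant maps. For $k\in\ZZ$, define $G_k:M\to\CC[\W]$ by
$$[w]\,G_k(e)=[w]\,F_{w(k)}(e),\qquad w\in\W,\ e\in M.$$
By (1), the right hand side vanishes unless $w$ occurs in one of $F_1(e),\ldots,F_n(e)$. So $G_k(e)$ is a finite sum, and $G_k$ is a well defined linear map. By (2), for all $g,w\in\W$,
$$[gw]\,G_k(ge)=[gw]\,F_{gw(k)}(ge)=[gw]\,\bigl(gF_{w(k)}(e)\bigr)=[w]\,G_k(e),$$
so $G_k$ is $\W$-equivariant. By (3), $G_k(v)\in\Span\{w : w\prec y\}$. The minimality of $y$ therefore forces $G_k=0$ for every $k$. Hence
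$$[w]\,F_j(e)=[w]\,G_{w^{-1}(j)}(e)=0$$
for all $j$, $w$ and $e$.
\end{proof}

\begin{example}
This illustration is not needed for the proof. Let $\kappa=1$. By \cite[Section 5]{B}, the $\W$ module $L_D$ is induced from the trivial representation $\CC v_{T_0}$ of $W_n$. The possible values of $F(v_{T_0})$ are then the elements of $\CC[\W]$ invariant under left multiplication by $W_n$. The smallest leading term is attained by $\sum_{\sigma\in W_n}\sigma$, and it is the longest element $w_0$ of $W_n$. Lemma \ref{minimal} thus embeds $L_D$ into $M_{w_0\chi_D}$, which is the Verma module used in \cite{B} for this case.
\end{example}

\begin{proof}[Proof of Proposition \ref{propyes}]
Being irreducible, $L_D$ is generated by the vector $v_{T_0}$ of weight $\chi_D$. By Lemmas \ref{Ddense}, \ref{faithful} and \ref{equivariant}, there is a nonzero $\W$-equivariant map $L_D\to\CC[\W]$. Since $\prec$ is a well-ordering, we can choose one as in Lemma \ref{minimal}. It is a nonzero homomorphism $L_D\to M_{y^{-1}\chi_D}$, and it is injective because $L_D$ is irreducible.
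\end{proof}

Together with Proposition \ref{propno}, this proves Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{criterion}]
The module $L$ is generated by any of its weight vectors, and a nonzero homomorphism out of $L$ is injective. So the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) are Lemmas \ref{subdense}, \ref{faithful}, \ref{equivariant} and \ref{minimal}, in that order.
\end{proof}

\end{document}
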